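\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frqq}{\mathfrak{q}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pr}{pr}
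\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Dim}{Dim}

\begin{document}

\title{A Helgason-Johnson bound for every nilpotent orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected semisimple Lie group with finite center, and let $\pi$ be an irreducible unitary representation of $G$. Write $\nu$ for the continuous part of its infinitesimal character, and $\caO$ for the nilpotent orbit attached to its annihilator. We prove that, up to an explicit error term, the vector $\rho(G)$ in the Helgason-Johnson bound $\|\re\nu\|\leq\|\rho(G)\|$ can be replaced by half the Dynkin element of the Barbasch-Vogan dual of $\caO$. For classical groups of rank $l$ the error term is $3\sqrt{l}$, and both the main term and the order of the error are optimal. An asymptotically sharp bound for $\nu$ in terms of the Gelfand-Kirillov dimension follows. The proof rests on a unitarity inequality for tensor products with finite-dimensional representations, which takes the place of the Dirac inequality.
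\end{abstract}

\subjclass[2020]{Primary 22E46; Secondary 17B08, 17B35}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple Lie group with finite center, not necessarily linear. Fix a Cartan involution $\theta$, put $K=G^\theta$, and write $\frg_0=\frk_0+\frp_0$ for the Cartan decomposition. We drop the subscript $0$ to denote complexification. Let $\la\cdot,\cdot\ra$ be an invariant bilinear form on $\frg$ which is a positive multiple of the Killing form on each simple ideal of $\frg_0$. Let $\frh_f=\frt_f+\fra_f$ be a fundamental Cartan subalgebra. We fix $\Delta^+(\frk,\frt_f)$, with half sum $\rho_c$, and identify a $K$-type $E_\mu$ with its highest weight $\mu$. The half sum of a positive system of $\Delta(\frg,\frh_f)$ is denoted by $\rho(G)$ or $\rho$.

Let $\pi$ be an irreducible $(\frg,K)$ module with a lowest $K$-type $\mu$. By Vogan's classification \cite{V81,SV}, its infinitesimal character can be written on a suitable $\theta$-stable Cartan subalgebra $\frt+\fra$ as
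\begin{equation}\label{inf-char}
\Lambda=(\lambda_a(\mu),\nu)\in\frt^*+\fra^*.
\end{equation}
The vector $\lambda_a(\mu)$ is recalled in Section \ref{sec-lambda}. The real part of $\nu$ measures how far $\pi$ is from being tempered.

\medskip
\noindent\textbf{The Helgason-Johnson bound} (\cite{HJ}, \cite[Theorem IV.5.2]{BW})\textbf{.} If $\pi$ is unitary, then $\|\re\nu\|\leq\|\rho(G)\|$.
\medskip

Dong \cite{D} used Parthasarathy's Dirac inequality to improve this bound for infinite-dimensional representations of the exceptional groups. Ying and Dong \cite{YD1,YD2} did the same for $Sp(p,q)$ and for non-Hermitian groups of type $B$. Any bound of this kind has to accommodate the smallest infinite-dimensional unitary representations. One expects larger unitary representations to be much closer to tempered. This leads to our question: how does the Helgason-Johnson bound improve as the size of $\pi$ grows?

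We measure size by the nilpotent orbit $\caO\subset\frg^*$ whose closure is the associated variety of $\Ann\pi$ \cite{Jo}, and we call $\caO$ \emph{the orbit of $\pi$}. The Gelfand-Kirillov dimension of $\pi$ is $\Dim\pi=\frac12\dim\caO$. Let $d(\caO)\subset\frg^\vee$ be the Barbasch-Vogan dual of $\caO$ \cite{BV85}. Take an $\mathfrak{sl}_2$-triple $(e^\vee,h^\vee,f^\vee)$ with $e^\vee\in d(\caO)$ and with $h^\vee$ in the Cartan subalgebra $\frh_f^*$ of $\frg^\vee$. Put
$$
\rho_\caO:=h^\vee/2.
$$
As $\caO$ grows from the zero orbit to the principal orbit, $\|\rho_\caO\|$ decreases from $\|\rho(G)\|$ to $0$.

We call $G$ \emph{classical} if each simple ideal of $\frg$ has type $A$, $B$, $C$ or $D$. In that case we normalize the form so that the usual coordinate vectors $e_i$ are orthonormal.

\begin{thm}\label{thm-classical}
Let $G$ be classical, and let $l$ be the rank of $\frg$. Let $\pi$ be any irreducible unitary $(\frg,K)$ module, with infinitesimal character \eqref{inf-char} and orbit $\caO$. Then
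$$
\|\re\nu\|\leq\|\rho_\caO\|+3\sqrt{l}.
$$
\end{thm}

For simple $\frg$ the norm $\|\rho(G)\|$ has order $l^{3/2}$, so the error term is smaller than it by a factor of order $l$. The main term cannot be lowered. Indeed, if $G$ is split and $\caO$ is special, then the spherical unipotent representation with $\nu=\rho_\caO$ has orbit $\caO$ and is unitary \cite{BV85,B10}. The error term has the right order as well. The group $SL(2k,\bbR)$ has complementary series with principal orbit and with $\nu=(s,\dots,s,-s,\dots,-s)$ for all $0<s<\frac12$. So the constant $3$ cannot be replaced by anything less than $\frac12$.

The next theorem has the same main term and holds in every type.

\begin{thm}\label{thm-general}
Let $G$ be arbitrary, and let $r$ be the covering radius of the weight lattice of $\frg$. Let $\pi$ be any irreducible unitary $(\frg,K)$ module, with infinitesimal character \eqref{inf-char} and orbit $\caO$. Then
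$$
\|\re\nu\|\leq\|\rho_\caO\|+4r+2\sqrt{2r(\|\rho_\caO\|+2r)}.
$$
If $\caO$ is principal, then $\|\re\nu\|\leq(3+2\sqrt2)r$.
\end{thm}

For the unitary representations of $E_{8(8)}$ with principal orbit this gives $\|\re\nu\|<5.83$, while the bound in \cite{D} is $\sqrt{380}\approx 19.49$. For small orbits of exceptional groups the error term is too large, and the bounds of \cite{D} remain better. See Section \ref{sec-exc}.

\begin{cor}\label{cor-GK}
There is an absolute constant $C$ with the following property. If $\frg$ is simple of rank $l$ with $N$ positive roots, then every irreducible unitary $(\frg,K)$ module $\pi$ satisfies
$$
\frac{\|\re\nu\|^2}{\|\rho(G)\|^2}\leq\Big(1-\frac{\Dim\pi}{N}\Big)^{3/2}+\frac{C}{l}.
$$
\end{cor}

Equality holds up to $O(1/l)$ for the representations of $SL(n,\bbR)$ unitarily induced from the trivial character of $S(GL(k)\times GL(1)^{n-k})$, $1\leq k\leq n$.

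The method also has a structural consequence. Following Vogan \cite{V84}, an irreducible module $Z$ with real infinitesimal character is \emph{weakly unipotent} if no composition factor of $Z\otimes E$ has an infinitesimal character of smaller norm, for any finite-dimensional representation $E$ of the adjoint group. Write $F_\zeta$ for the irreducible finite-dimensional $\frg$-module with extremal weight $\zeta$. We pass to a finite cover of $G$, once and for all, so that $G$ acts on every $F_\zeta$. This changes none of $\lambda_a(\mu)$, $\nu$ and $\caO$.

\begin{thm}\label{thm-unip}
Let $G$ be classical, and let $l$ be the rank of $\frg$. Let $\pi$ be an irreducible unitary $(\frg,K)$ module with real infinitesimal character and a lowest $K$-type $\mu$. Then $\pi$ is a quotient of $Z\otimes F_\zeta$, where $Z$ is an irreducible weakly unipotent $(\frg,K)$ module and $\|\zeta\|\leq\|\lambda_a(\mu)\|+\frac52\sqrt l$.
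\end{thm}

Let us compare with earlier work. The main term $\rho_\caO$ is the one suggested by Arthur's conjectures, and the unitarity of Arthur packets is treated in \cite{AIMV}. Where the unitary representations have been classified, sharper bounds than ours can be read off from the classification. This applies to general linear groups \cite{V86}, complex classical groups \cite{B89}, spherical representations of split classical groups \cite{B10}, generic representations of quasi-split classical groups \cite{LMT}, and generic spherical representations of split groups (see \cite{Ci}). For an arbitrary group, the FPP theorem of Davis and Mason-Brown \cite{DM} reduces the unitary dual to infinitesimal characters in the fundamental parallelepiped. That region has $\rho(G)$ as a vertex and does not depend on $\caO$. We know of no earlier bound with main term $\|\rho_\caO\|$ that is valid for all unitary representations of all real forms.

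On the $p$-adic side, Dalal, Gerbelli-Gauthier and Marshall \cite{DGM} related the Gelfand-Kirillov dimension of a unitary representation of $GL_N$ to the decay of its matrix coefficients, using the known unitary dual. Corollary \ref{cor-GK} is an Archimedean result in the same spirit, for the norm of $\re\nu$.

Our proof moves $\pi$ towards a smaller infinitesimal character by tensoring with finite-dimensional modules. The proof in \cite{DM} also lowers the infinitesimal character, within the dominant chamber and by means of Hodge theory. Here we have to cross walls. Unitarity enters only through the fact that the $\frp$-part of the Casimir tensor is skew-Hermitian on $\pi\otimes F_\zeta$. Ciubotaru and Trapa \cite{CT} used this fact to construct unitary modules for graded Hecke algebras.

\section{Preliminaries}

Let $W=W(\frg,\frh_f)$, and let $V\subset\frh_f^*$ be the real span of the roots. Real parts are taken with respect to $V$. We identify $\frh_f$ with $\frh_f^*$ by the form, and we view weights of $\frt_f$ as $\theta$-fixed vectors in $V$. From now on, infinitesimal characters are represented in $\frh_f^*$. Then \eqref{inf-char} gives
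\begin{equation}\label{pyth}
\|\re\Lambda\|^2=\|\lambda_a(\mu)\|^2+\|\re\nu\|^2.
\end{equation}
Let $\caX\subset V$ be the weight lattice. For $x,y\in V$, put
$$
\la x,y\ra_W:=\max_{w\in W}\la x,wy\ra.
$$
This is the inner product of the dominant conjugates of $x$ and $y$. As a function of $y$ it is convex, $W$-invariant, and linear on each closed Weyl chamber. It is also $\theta$-invariant if $\theta x=x$.

\subsection{Lambda norm and cohomological induction}\label{sec-lambda}

Let $\tau$ be a $K$-type. Choose a $\theta$-stable positive system of $\Delta(\frg,\frh_f)$ for which $\tau+2\rho_c$ is dominant. Let $\rho$ be its half sum, and let $\caC$ be the cone of $\theta$-fixed dominant vectors in $V$. Then $\lambda_a(\tau)$ is the point of $\caC$ nearest to $\tau+2\rho_c-\rho$, and its length is the lambda norm of $\tau$ \cite{SV}. Since $\caC$ is a closed convex cone, the vector $\delta:=\tau+2\rho_c-\rho-\lambda_a(\tau)$ satisfies
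\begin{equation}\label{delta}
\la\delta,\lambda_a(\tau)\ra=0,\qquad \la\delta,z\ra\leq0\quad(z\in\caC).
\end{equation}
If $x\in V$ is dominant, then $2\la\delta,x\ra=\la\delta,x+\theta x\ra\leq0$. Therefore
\begin{equation}\label{lambda-ineq}
\la\tau+2\rho_c,x\ra_W-\la\rho,x\ra_W\leq\la\lambda_a(\tau),x\ra_W\qquad(x\in V).
\end{equation}

Let $\frqq=\frl+\fru$ be the $\theta$-stable parabolic subalgebra defined by $\lambda_a(\tau)$, with Levi subgroup $L$. Let $\caL$ be the functor of cohomological induction from $\frqq$ in degree $\dim(\fru\cap\frk)$, normalized as in \cite{KV}. We need three standard facts, in which $Z$ and $Z'$ denote irreducible $(\frl,L\cap K)$ modules.

\begin{itemize}
\item[(L1)] An irreducible $(\frg,K)$ module with lowest $K$-type $\tau$ is a composition factor of some $\caL(Z)$, where $\tau-2\rho(\fru\cap\frp)$ is a $\frt_f$-weight of $Z$. See \cite[Chapter 6]{V81} and \cite[Theorem 2.9]{SV}.
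\item[(L2)] If $Z$ has infinitesimal character $\Lambda_Z$, then $\caL(Z)$ has infinitesimal character $\Lambda_Z+\rho(\fru)$. The highest weight of each $K$-type of $\caL(Z)$ has the form $\omega+2\rho(\fru\cap\frp)+\sigma$, where $\omega$ is a $\frt_f$-weight of $Z$ and $\sigma$ is a sum of weights of $\fru\cap\frp$. See \cite[Corollary 5.25 and Theorem 5.35]{KV}.
\item[(L3)] Let $E$ be a finite-dimensional $(\frg,K)$ module. Each composition factor of $\caL(Z)\otimes E$ is a composition factor of some $\caL(Z')$, where $Z'$ has infinitesimal character $\Lambda_Z+\eta$ for a weight $\eta$ of $E$.
\end{itemize}
For (L3), one moves $E$ inside the induction by the tensor identity, filters $Z\otimes E$ with irreducible subquotients, and uses the long exact sequence; see \cite[Section 7.2]{V81}. The infinitesimal characters of the subquotients are given by Kostant's theorem \cite[Theorem 7.133]{KV}.

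\subsection{Projective functors}\label{sec-proj}

For category $O$ we fix one positive system of $\Delta(\frg,\frh_f)$, and we refer to \cite{Hu} for the basic theory. Let $M(\psi)$ be the Verma module with highest weight $\psi-\rho$. Let $L(\psi)$ be its simple quotient and $P(\psi)$ its projective cover. A weight $\Lambda$ is \emph{integrally dominant} if $\la\Lambda,\alpha^\vee\ra$ is not a negative integer for any $\alpha>0$. We write $\pr_\chi$ for the projection to the generalized infinitesimal character $\chi$.

Let $\Lambda$ be integrally dominant. A \emph{projective functor} on the $\frg$-modules with infinitesimal character $\Lambda$ is a direct summand of $-\otimes E$ with $E$ finite-dimensional. Bernstein and Gelfand \cite[Theorems 3.3 and 3.5]{BG} proved the following.

\begin{itemize}
\item[(P1)] Each projective functor is a finite direct sum of indecomposable ones. An indecomposable one sends $M(\Lambda)$ to some $P(\psi)$, where $\psi\in\Lambda+\caX$ and $\la\psi,\beta^\vee\ra\leq0$ for all positive roots $\beta$ orthogonal to $\Lambda$.
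\item[(P2)] Evaluation at $M(\Lambda)$ is fully faithful on projective functors. In particular, if $\Phi M(\Lambda)$ is a direct summand of $\Phi'M(\Lambda)$, then $\Phi$ is a direct summand of $\Phi'$.
\end{itemize}
We also use the PRV theorem of Kumar \cite{Ku} and Mathieu \cite{Ma}: for all $\xi,\xi'\in\caX$, the module $F_{\xi+\xi'}$ occurs in $F_\xi\otimes F_{\xi'}$.

\subsection{Cells and dual orbits}\label{sec-cells}

Let $\Lambda_0$ be regular and integrally dominant. Let $\Delta'$ be its integral root system, with Weyl group $W'$ and longest element $w_0$. Let $\frm^\vee\subset\frg^\vee$ be the pseudo-Levi subalgebra with Cartan subalgebra $\frh_f^*$ and roots $\alpha^\vee$, $\alpha\in\Delta'$. We normalize the Springer correspondence so that the trivial representation corresponds to the principal orbit. For $y\in W'$, let $\caO_y^\vee\subset\frm^\vee$ be the special orbit attached to the two-sided cell of $y$. Thus $\caO^\vee_1$ is principal and $\caO^\vee_{w_0}=0$. Let $\Phi_y$ be the indecomposable projective functor with $\Phi_yM(\Lambda_0)=P(y\Lambda_0)$, which we regard as an endofunctor of the block of $M(\Lambda_0)$.

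\begin{itemize}
\item[(C1)] Let $\Lambda'\in\Lambda_0+\caX$ be integrally dominant, and let $z$ be the longest element of its stabilizer in $W'$. Then $\Phi_z$ is translation from $\Lambda_0$ to $\Lambda'$ followed by translation back. The orbit $\caO_z^\vee$ is the Richardson orbit of the parabolic subalgebra of $\frm^\vee$ defined by $\Lambda'$. See \cite[Chapter 7]{Hu} and \cite[Sections 3--5]{BV85}.
\item[(C2)] If $\caO_y^\vee\subset\overline{\caO_z^\vee}$, then $\Phi_y$ is a direct summand of $\Phi\,\Phi_z\Phi'$, where $\Phi$ and $\Phi'$ are compositions of wall-crossing functors.
\item[(C3)] If $\overline\caO$ is the associated variety of $\Ann L(y\Lambda_0)$, then $\caO_y^\vee\subset\overline{d(\caO)}$.
\end{itemize}

The last two statements are assembled from the literature as follows. The hypothesis of (C2) is equivalent to $y\leq_{LR}z$ in the Kazhdan-Lusztig preorder for which $w_0$ is minimal; see \cite[Proposition 3.23]{BV85} and \cite[Corollary 5.6]{Ge}. By the Kazhdan-Lusztig conjecture, the functors $\Phi_y$ compose as the Kazhdan-Lusztig basis of $\bbZ[W']$ multiplies (see \cite{Soe} for non-integral $\Lambda_0$). So the conclusion of (C2) follows from the definition of the preorder.

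For (C3), the Goldie rank representation of $\Ann L(y\Lambda_0)$ is the special representation of $W'$ in the cell of $yw_0$. This is the Springer representation of the Lusztig-Spaltenstein dual of $\caO_y^\vee$. Its truncated induction to $W$ is the Springer representation of $\caO$ \cite{BV82,Jo}. In other words, $\caO$ is the Sommers dual \cite{Som} of the pair $(\frm^\vee,\caO_y^\vee)$. Let $\widetilde\caO$ be the orbit in $\frg^\vee$ containing $\caO_y^\vee$. By \cite[Proposition 2.3]{Ac}, the Sommers dual satisfies $\caO\leq d(\widetilde\caO)$. Hence $\widetilde\caO\leq d^2(\widetilde\caO)\leq d(\caO)$.

Finally, let $h_1,h_2\in V$ be Dynkin elements of nilpotent orbits $\caO_1,\caO_2$ of $\frg^\vee$. Then
\begin{equation}\label{monotone}
\caO_1\subset\overline{\caO_2}\quad\Longrightarrow\quad\|h_1\|\leq\|h_2\|.
\end{equation}
Indeed, for an $\mathfrak{sl}_2$-triple $(e,h,f)$, the largest eigenvalue of $h$ on a finite-dimensional module is the largest $k$ with $e^k\neq0$. So $\la h_1,x\ra_W\leq\la h_2,x\ra_W$ for all integral weights $x$ of $\frg^\vee$, hence for all $x\in V$. Now take $x=h_1$.

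\section{Bounding $\nu$ by translation}\label{sec-framework}

From now on $\pi$ is an irreducible unitary $(\frg,K)$ module with a lowest $K$-type $\mu$ and orbit $\caO$. We fix an integrally dominant representative $\Lambda$ of its infinitesimal character, and write $\Lambda_R=\re\Lambda$. We call $\xi\in\caX$ \emph{effective} if
$$
\pr_{\Lambda-\xi}(\pi\otimes F_\xi^*)\neq0.
$$
This section shows that each effective weight yields an inequality, and then produces enough effective weights. Here is our substitute for the Dirac inequality.

\begin{prop}\label{prop-translation}
Let $Y$ be a submodule of $\pi\otimes F_\xi^*$ with infinitesimal character $\Lambda-\xi$, and let $\tau$ be a $K$-type of $Y$. Then
$$
\la\Lambda_R-\xi,\xi\ra\leq\la\tau+2\rho_c,\xi\ra_W-\la\rho,\xi\ra_W\leq\la\lambda_a(\tau),\xi\ra_W.
$$
\end{prop}

\begin{proof}
Give $F_\xi^*$ an inner product invariant under the compact form $\frk_0+i\frp_0$, and give $\pi\otimes F_\xi^*$ the product inner product $(\cdot,\cdot)$. It is positive definite and $K$-invariant. Let $Z_1,\dots,Z_p$ be an orthonormal basis of $\frp_0$. The Casimir elements of $\frg$ and $\frk$ satisfy $\Omega_\frg-\Omega_\frk=\sum Z_i^2$. Put
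$$
A=\Omega_\frk\otimes1+1\otimes\Omega_\frk,\qquad B=\sum_i Z_i\otimes Z_i.
$$
Each $Z_i$ is skew-Hermitian on $\pi$ and Hermitian on $F_\xi^*$. So $B$ is skew-Hermitian.

The element $\Omega_\frk$ acts on $E_\kappa$ and on its dual by $c(\kappa)=\la\kappa,\kappa+2\rho_c\ra$. The element $\Omega_\frg$ acts on $\pi$, $Y$ and $F_\xi^*$ by
$$
\la\Lambda,\Lambda\ra-\|\rho\|^2,\qquad\la\Lambda-\xi,\Lambda-\xi\ra-\|\rho\|^2,\qquad\|\xi\|^2+2\la\rho,\xi\ra_W,
$$
respectively. On the tensor product, $\Omega_\frg-\Omega_\frk$ acts as $\Omega_\frg\otimes1+1\otimes\Omega_\frg-A+2B$. Apply this to a unit vector $v\in Y$ of $K$-type $\tau$, pair with $v$, and take real parts. The term $(Bv,v)$ drops out, and we get
\begin{equation}\label{casimir}
2\la\Lambda_R,\xi\ra+2\la\rho,\xi\ra_W=(Av,v)-c(\tau).
\end{equation}

Decompose $v$ orthogonally according to the $K\times K$-types of $\pi\otimes F_\xi^*$. Suppose that the component of type $E_{\mu'}\otimes E_\kappa^*$ is nonzero. Then $\kappa$ is a $K$-type of $F_\xi$, and $E_\tau$ occurs in $E_{\mu'}\otimes E_\kappa^*$. So $E_{\mu'}$ occurs in $E_\tau\otimes E_\kappa$, which implies $c(\mu')\leq c(\tau+\kappa)$. Hence $A-c(\tau)$ acts on this component by
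$$
c(\mu')+c(\kappa)-c(\tau)\leq2\|\kappa\|^2+2\la\tau+2\rho_c,\kappa\ra\leq2\|\xi\|^2+2\la\tau+2\rho_c,\xi\ra_W.
$$
The last step holds because $\kappa$ is the restriction to $\frt_f$ of a vector in the convex hull of $W\xi$. The right side of \eqref{casimir} is an average of these scalars. This proves the first inequality, and the second is \eqref{lambda-ineq}.
\end{proof}

\begin{example}
Let $\frg_0=\mathfrak{sl}(2,\bbR)$, scaled so that $\rho=1$, and take $\xi=1$. Let $\pi$ be an irreducible principal series with $\nu>0$. If $\pi$ is unitary, the first inequality reads $\nu\leq|\tau|$. For spherical $\pi$ we can take $\tau=1$, and we get $\nu\leq1$. For genuine $\pi$ on the metaplectic group we can take $|\tau|=\frac12$, and we get $\nu\leq\frac12$. These are the end points of the complementary series. \hfill\qed
\end{example}

Next we remove the auxiliary module $Y$ from the inequality.

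\begin{prop}\label{prop-key}
If $\xi$ is effective and $0\leq t<1$, then
\begin{equation}\label{key}
\la\Lambda_R,\xi\ra-\la\lambda_a(\mu),\xi\ra_W\leq\frac{2\|\xi-t\Lambda_R\|^2}{(1-t)^2}.
\end{equation}
\end{prop}

\begin{proof}
Put $a=\la\Lambda_R-\xi,\xi\ra$. Since $\pi\otimes F_\xi^*$ has finite length, it has an irreducible submodule $Y$ with infinitesimal character $\Lambda-\xi$. By adjunction, $\pi$ is a quotient of $Y\otimes F_\xi$. Let $\tau$ be a lowest $K$-type of $Y$. In this proof the positive system, as well as $\rho$, $\caC$, $\delta$ and $\frqq$, are those attached to $\tau$ in Section \ref{sec-lambda}.

By (L1), $Y$ is a composition factor of some $\caL(Z)$. By (L3), $\pi$ is a composition factor of some $\caL(Z')$, where $Z'$ has infinitesimal character $\Lambda_Z+\eta$ and $\eta$ is a weight of $F_\xi$. Put $y=\re\Lambda_Z+\rho(\fru)$. By (L2) we have $\|y\|=\|\Lambda_R-\xi\|$ and $\|y+\eta\|=\|\Lambda_R\|$. Since $\|\eta\|\leq\|\xi\|$, it follows that
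\begin{equation}\label{y-eta}
\la y,\eta\ra=a+\tfrac12(\|\xi\|^2-\|\eta\|^2)\geq a.
\end{equation}

Let $x$ be the average of the dominant conjugate of $\xi$ over the group generated by $\theta$ and $W(\frl,\frh_f)$. This group fixes $\lambda_a(\tau)$ and permutes the roots of $\fru$. Therefore $x$ is central in $\frl$, it lies in $\caC$, and
$$
\|x\|\leq\|\xi\|,\qquad\la\lambda_a(\tau),x\ra=\la\lambda_a(\tau),\xi\ra_W,\qquad\la\lambda_a(\mu),x\ra_W\leq\la\lambda_a(\mu),\xi\ra_W.
$$
For small $\epsilon>0$ both vectors $\lambda_a(\tau)\pm\epsilon x$ lie in $\caC$. So $\la\delta,x\ra=0$ by \eqref{delta}. Since $x$ is $\theta$-fixed and orthogonal to the roots of $\frl$, we also have
$$
\la2\rho(\fru\cap\frp)+2\rho_c-\rho,x\ra=\la\rho(\fru),x\ra.
$$
As an element of $\frt_f$, the vector $x$ acts on $Z$ by the scalar $\la\Lambda_Z,x\ra$. By (L1), this scalar equals $\la\tau-2\rho(\fru\cap\frp),x\ra$. Using Proposition \ref{prop-translation}, we obtain
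\begin{equation}\label{y-x}
\la y,x\ra=\la\tau+2\rho_c-\rho,x\ra=\la\lambda_a(\tau),\xi\ra_W\geq a.
\end{equation}
Similarly, $x$ acts on $Z'$ by $\la\Lambda_Z+\eta,x\ra$. Apply (L2) to the $K$-type $\mu$ of $\caL(Z')$, and then apply \eqref{lambda-ineq} to $\mu$. As $x$ is dominant, this gives
\begin{equation}\label{mu-x}
\la y+\eta,x\ra\leq\la\mu+2\rho_c-\rho,x\ra\leq\la\lambda_a(\mu),x\ra_W\leq\la\lambda_a(\mu),\xi\ra_W.
\end{equation}
From \eqref{y-x} and \eqref{mu-x} we get $a+\la\eta,x\ra\leq\la\lambda_a(\mu),\xi\ra_W$. So the left side of \eqref{key} is at most $\|\xi\|^2-\la\eta,x\ra$.

Put $s=t/(1-t)$. By \eqref{y-eta} and \eqref{y-x},
$$
0\leq\|\eta+x-2sy\|^2\leq2\|\xi\|^2+2\la\eta,x\ra-8sa+4s^2\|\Lambda_R-\xi\|^2.
$$
Therefore $\|\xi\|^2-\la\eta,x\ra\leq2\|\xi-s(\Lambda_R-\xi)\|^2$, which is the right side of \eqref{key}.
\end{proof}

To pass from \eqref{key} to $\nu$, note that $2\la\lambda_a(\mu),z\ra_W\leq\|\lambda_a(\mu)\|^2+\|z\|^2$ for all $z\in V$. By \eqref{pyth}, this gives
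\begin{equation}\label{nu-bound}
\|\re\nu\|^2\leq\|\Lambda_R-z\|^2+2\big(\la\Lambda_R,z\ra-\la\lambda_a(\mu),z\ra_W\big).
\end{equation}

Fix a lattice $\Gamma$ between the root lattice and $\caX$, and let $r(\Gamma)$ be its covering radius. We call $\Lambda'\in\frh_f^*$ \emph{accessible} if $\pr_{\Lambda'}(\pi\otimes E)\neq0$ for some finite-dimensional $E$ with weights in $\Gamma$. Our way of bounding $\nu$ has three steps.

(a) Find an accessible $\Lambda'=\Lambda-\zeta$ whose real part is not much longer than $\rho_\caO$.

(b) Find effective weights close to $t\zeta$, for $0<t<1$.

(c) Insert them in \eqref{key}, apply \eqref{nu-bound} with $z$ close to $\zeta$, and choose $t$.

The two lemmas below supply steps (a) and (b). They do not use unitarity.

\subsection{Technical lemmas on effective weights}

\begin{lemma}\label{lemma-small}
There is an accessible $\Lambda'$ with $\|\re\Lambda'\|\leq\|\rho_\caO\|+r(\Gamma)$.
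\end{lemma}

\begin{proof}
The annihilator of $\pi\otimes E$ is determined by $\Ann\pi$ and $E$, so accessibility depends only on $\Ann\pi$. By Duflo's theorem \cite{Du}, $\Ann\pi=\Ann L(\psi)$ for some $\psi$. Choose a regular integrally dominant $\Lambda_0$ congruent to $\psi$ modulo the root lattice, and adopt the notation of Section \ref{sec-cells}. Then $L(\psi)$ is the translate of some $L(y\Lambda_0)$ with $y\in W'$. By adjunction, $L(y\Lambda_0)$ embeds in $L(\psi)\otimes E_0$, where $E_0$ has weights in the root lattice. Thus $\Ann L(y\Lambda_0)$ also has associated variety $\overline\caO$, and it suffices to prove the lemma with $L(y\Lambda_0)$ in place of $\pi$.

Take an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\frm^\vee$ with $e\in\caO_y^\vee$ and $h\in V$. By (C3) and \eqref{monotone}, $\|h/2\|\leq\|\rho_\caO\|$. Among the points $\Lambda'\in\Lambda_0+\Gamma$ whose real part $m$ is nearest to $h/2$, choose one for which $\la m,h\ra$ is largest. Then $\|m\|\leq\|\rho_\caO\|+r(\Gamma)$.

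Let $\alpha\in\Delta'$ satisfy $\la h,\alpha^\vee\ra=2$. We claim that $\la m,\alpha^\vee\ra>0$. Otherwise $\la m-h/2,\alpha^\vee\ra\leq-1$. Then $m+\alpha$ is at least as near to $h/2$ as $m$ is, while $\la m+\alpha,h\ra>\la m,h\ra$. This contradicts our choice.

By the claim, $e$ lies in the nilradical of the parabolic subalgebra of $\frm^\vee$ defined by $\Lambda'$. Replace $\Lambda'$ by its integrally dominant $W'$-conjugate, and let $z$ be as in (C1). Then $\caO_y^\vee\subset\overline{\caO_z^\vee}$. By (C2), $P(y\Lambda_0)$ is a direct summand of $\Phi\,\Phi_z\Phi'M(\Lambda_0)$. Let $\Phi^*$ be the adjoint of $\Phi$. Since $\Phi_z$ is self-adjoint,
$$
0\neq{\rm Hom}\big(\Phi\,\Phi_z\Phi'M(\Lambda_0),L(y\Lambda_0)\big)={\rm Hom}\big(\Phi'M(\Lambda_0),\Phi_z\Phi^*L(y\Lambda_0)\big).
$$
By (C1), the translate of $\Phi^*L(y\Lambda_0)$ to $\Lambda'$ is therefore nonzero. The functor $\Phi^*$ is a direct summand of tensoring with a module whose weights are in the root lattice, and $\Lambda'-\Lambda_0\in\Gamma$. Hence $\Lambda'$ is accessible.
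\end{proof}

\begin{lemma}\label{lemma-segment}
Let $\Lambda'$ be accessible. Then there is $\zeta\in\Gamma$ with $\Lambda-\zeta\in W\Lambda'$ such that the following hold.
\begin{itemize}
\item[(i)] If $\xi\in\caX$, and $\xi$ and $\zeta-\xi$ lie in a common closed Weyl chamber, then $\xi$ is effective.
\item[(ii)] For each $0<t<1$ there is an effective $\eta$ with $\|\eta-t\zeta\|\leq r(\caX)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $E$ with weights in $\Gamma$ such that $\pr_{\Lambda'}(\pi\otimes E)\neq0$. By (P1), the functor $\pr_{\Lambda'}(-\otimes E)$ has an indecomposable summand $\Phi$ with $\Phi\pi\neq0$. Write $\Phi M(\Lambda)=P(\psi)$ and $\zeta=\Lambda-\psi$. Then $\psi\in W\Lambda'$. Since $M(\psi)$ occurs in a Verma flag of $M(\Lambda)\otimes E$, we have $\zeta\in\Gamma$.

We first check that $P(\psi)$ is a direct summand of the projective module $M(\Lambda)\otimes F_\zeta^*$. The Verma module $M(\psi)$ occurs in a Verma flag of this module, hence in one of some indecomposable summand $P(\psi')$. By BGG reciprocity and the strong linkage principle, there is a chain $\psi=\psi_0,\dots,\psi_k=\psi'$ with
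$$
\psi_i=s_{\beta_i}\psi_{i-1}=\psi_{i-1}-n_i\beta_i,
$$
where each $\beta_i$ is a positive root and each $n_i$ is a positive integer. The $\beta_i$ are integral for $\Lambda$, so
$$
\|\Lambda-\psi_i\|^2-\|\Lambda-\psi_{i-1}\|^2=2n_i\la\Lambda,\beta_i\ra\geq0.
$$
On the other hand, $\Lambda-\psi'$ is a weight of $F_\zeta$, so $\|\Lambda-\psi'\|\leq\|\Lambda-\psi\|$. If $k\geq1$, it follows that $\la\Lambda,\beta_1\ra=0$ while $\la\psi,\beta_1^\vee\ra=n_1>0$. This contradicts (P1). Thus $\psi'=\psi$.

Now let $\xi\in\caX$ be arbitrary. By the PRV theorem, $P(\psi)$ is a direct summand of $M(\Lambda)\otimes F_\xi^*\otimes F_{\zeta-\xi}^*$. By the Krull-Schmidt theorem, it is a direct summand of
\begin{equation}\label{summand}
\pr_\chi\big(M(\Lambda)\otimes F_\xi^*\big)\otimes F_{\zeta-\xi}^*
\end{equation}
for some $\chi$. By (P2), $\Phi$ is a direct summand of $\pr_\chi(-\otimes F_\xi^*)\otimes F_{\zeta-\xi}^*$. Hence $\pr_\chi(\pi\otimes F_\xi^*)\neq0$. Moreover, $M(\psi)$ occurs in a Verma flag of \eqref{summand}. Therefore there is a weight $\eta$ of $F_\xi$ such that
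\begin{equation}\label{eta}
\zeta-\eta\mbox{ is a weight of }F_{\zeta-\xi}\quad\mbox{and}\quad\pr_{\Lambda-\eta}(\pi\otimes F_\xi^*)\neq0.
\end{equation}

In case (i), order the weights by the common chamber. Then $\eta\leq\xi$ and $\zeta-\eta\leq\zeta-\xi$. So $\eta=\xi$, and $\xi$ is effective by \eqref{eta}.

For (ii), let $\xi$ be a point of $\caX$ nearest to $t\zeta$. We have $\|\eta\|\leq\|\xi\|$ and $\|\zeta-\eta\|\leq\|\zeta-\xi\|$. The identity
$$
\|v-t\zeta\|^2=(1-t)\|v\|^2+t\|\zeta-v\|^2-t(1-t)\|\zeta\|^2\qquad(v\in V)
$$
shows that $\|\eta-t\zeta\|\leq\|\xi-t\zeta\|\leq r(\caX)$. By the choice of $\xi$, the first of these inequalities is an equality, and this forces $\|\eta\|=\|\xi\|$. So $\eta$ is an extremal weight of $F_\xi$. Hence $F_\eta=F_\xi$, and $\eta$ is effective by \eqref{eta}.
\end{proof}

\section{Classical Lie groups}

In this section $G$ is classical and $\frg$ has rank $l$. Put $R=\frac12\sqrt l$. For a simple ideal of type $B_n$, $C_n$ or $D_n$ we use the lattice $\bbZ^n$. For one of type $A_{n-1}$ we use the weight lattice, which is the orthogonal projection of $\bbZ^n$ to the hyperplane $\sum x_i=0$. Let $\Gamma$ be the direct sum of these lattices.

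\subsection{Rounding}

We round $t\zeta$ to a lattice point at random, so that the first order error vanishes on average.

\begin{lemma}\label{lemma-round}
We have $r(\Gamma)\leq R$. For $\zeta\in\Gamma$ and $0\leq t\leq1$, there is a random $\xi\in\Gamma$, taking finitely many values, such that $\xi$ and $\zeta-\xi$ lie in every closed Weyl chamber containing $\zeta$, and
$$
\bbE\,\xi=t\zeta,\qquad\bbE\|\xi-t\zeta\|^2\leq R^2.
$$
\end{lemma}

\begin{proof}
We may assume that $\frg$ is simple. Let $U$ be uniformly distributed in $[0,1)$. For real $u$, the integer $\lfloor u+U\rfloor$ has mean $u$. Note that a random variable supported on two consecutive integers has variance at most $\frac14$.

In types $B$, $C$ and $D$, put $\xi_i=\varphi(\zeta_i)$, where $\varphi(k)={\rm sgn}(k)\lfloor t|k|+U\rfloor$. Both $\varphi(k)$ and $k-\varphi(k)$ are odd non-decreasing functions on $\bbZ$. So $\la\zeta,\alpha\ra\geq0$ implies $\la\xi,\alpha\ra\geq0$ and $\la\zeta-\xi,\alpha\ra\geq0$ for every root $\alpha$. The mean of $\xi$ is $t\zeta$, and each coordinate has variance at most $\frac14$. Also $r(\bbZ^l)=R$.

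In type $A_{n-1}$, lift $\zeta$ to $\bbZ^n$, and let $\xi$ be the projection of the vector with coordinates $\lfloor t\zeta_i+U\rfloor$. The assertions on chambers and on the mean follow as before. Each $\xi_i-\xi_j$ is supported on two consecutive integers. Since $\|v\|^2=\frac1n\sum_{i<j}(v_i-v_j)^2$ on the hyperplane, we get $\bbE\|\xi-t\zeta\|^2\leq\frac{n-1}{8}\leq R^2$. This estimate holds with any real vector in place of $t\zeta$, so $r(\Gamma)\leq R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-classical}}

Take $\Lambda'$ from Lemma \ref{lemma-small} and $\zeta$ from Lemma \ref{lemma-segment}. Put $m=\Lambda_R-\zeta$ and $b=\|m\|$. Then $b\leq\|\rho_\caO\|+R$.

Let $0<t<1$, and let $\xi$ be as in Lemma \ref{lemma-round}. Every value of $\xi$ is effective by Lemma \ref{lemma-segment}(i). All of them lie in one closed chamber containing $\zeta$, so $\bbE\la\lambda_a(\mu),\xi\ra_W=t\la\lambda_a(\mu),\zeta\ra_W$. Since $\xi-t\Lambda_R=(\xi-t\zeta)-tm$, we also have $\bbE\|\xi-t\Lambda_R\|^2\leq R^2+t^2b^2$. Taking expectations in \eqref{key} gives
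$$
t\big(\la\Lambda_R,\zeta\ra-\la\lambda_a(\mu),\zeta\ra_W\big)\leq\frac{2(R^2+t^2b^2)}{(1-t)^2}.
$$
By \eqref{nu-bound} with $z=\zeta$,
$$
\|\re\nu\|^2\leq b^2+\frac{4(R^2+t^2b^2)}{t(1-t)^2}.
$$
Choose $t=R/(b+3R)$. The last term becomes
$$
4R\,\frac{2b^3+12b^2R+27bR^2+27R^3}{(b+2R)^2}\leq8bR+27R^2.
$$
Therefore
$$
\|\re\nu\|^2\leq b^2+8bR+27R^2\leq\|\rho_\caO\|^2+10R\|\rho_\caO\|+36R^2\leq(\|\rho_\caO\|+6R)^2.
$$
Since $6R=3\sqrt l$, Theorem \ref{thm-classical} follows. \hfill\qed

\subsection{Proof of Corollary \ref{cor-GK}}

For the five exceptional types the left side is bounded by Theorem \ref{thm-general}, which is proved in the next section. So we may assume that $\frg$ is classical. Let $n$ be the dimension of its standard representation, and let $c_1\geq c_2\geq\cdots$ be the transpose of the partition of $\caO$. By \cite[Corollary 6.1.4]{CM}, $\dim\caO$ equals $n^2-\sum c_i^2$ in type $A$, and $\frac12(n^2-\sum c_i^2)+O(n)$ in the other types. Hence
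$$
1-\frac{\Dim\pi}{N}=\frac{\sum c_i^2}{n^2}+O(1/n).
$$
The partition $(q_i)$ of $d(\caO)$ is obtained from $(c_i)$ by adding or removing at most one box, and then taking a collapse in types $B$, $C$ and $D$ \cite[Appendix]{BV85}. A collapse moves down in the dominance order, so $\sum q_i^3\leq\sum c_i^3+O(n^2)$. Put $n'=\sum q_i$. The trace of $(h^\vee)^2$ in the standard representation of $\frg^\vee$ is $\frac13\sum(q_i^3-q_i)$. Thus
$$
\frac{\|\rho_\caO\|^2}{\|\rho(G)\|^2}=\frac{\sum(q_i^3-q_i)}{n'^3-n'}\leq\frac{\sum c_i^3}{n^3}+O(1/n)\leq\Big(\frac{\sum c_i^2}{n^2}\Big)^{3/2}+O(1/n).
$$
Finally $3\sqrt l/\|\rho(G)\|=O(1/l)$, and all implied constants are absolute. Now apply Theorem \ref{thm-classical}. \hfill\qed

\subsection{Proof of Theorem \ref{thm-unip}}

Here $\Lambda=\Lambda_R$. The accessible infinitesimal characters are represented in $\Lambda+\Gamma$, so one of them has minimal norm. Apply Lemma \ref{lemma-segment} to it, and put $m=\Lambda-\zeta$. The weight $\zeta$ is effective, so $\pi\otimes F_\zeta^*$ has an irreducible submodule $Z$ with infinitesimal character $m$. Then $\pi$ is a quotient of $Z\otimes F_\zeta$, and $Z$ is weakly unipotent by the minimality of $\|m\|$.

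To bound $\zeta$, we may assume that $\|\zeta\|>R$. Put $t=R/\|\zeta\|$. First let $\xi$ be the rounding of $(1-t)\zeta$ given by Lemma \ref{lemma-round}. Each $\Lambda-\xi$ is accessible, so
$$
\|m\|^2\leq\bbE\|\Lambda-\xi\|^2\leq\|m+t\zeta\|^2+R^2.
$$
This gives $\la m,\zeta\ra\geq-R\|\zeta\|$. Next let $\xi$ be the rounding of $t\zeta$. Use \eqref{key} with its parameter equal to $0$, and take expectations. We get
$$
t\big(\la\Lambda,\zeta\ra-\la\lambda_a(\mu),\zeta\ra_W\big)\leq2\,\bbE\|\xi\|^2\leq4R^2.
$$
Hence $\la\Lambda,\zeta\ra\leq(\|\lambda_a(\mu)\|+4R)\|\zeta\|$. Therefore
$$
\|\zeta\|^2=\la\Lambda-m,\zeta\ra\leq(\|\lambda_a(\mu)\|+5R)\|\zeta\|,
$$
and Theorem \ref{thm-unip} follows. \hfill\qed

\section{Exceptional Lie groups}\label{sec-exc}

\subsection{Proof of Theorem \ref{thm-general}}

The argument works for any $G$. Take $\Gamma=\caX$, so that $r(\Gamma)=r$. Let $\eta$ be effective and let $0<t<1$. Divide \eqref{key} for $\eta$ by $t$, and apply \eqref{nu-bound} with $z=\eta/t$. This gives
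\begin{equation}\label{one-weight}
\|\re\nu\|^2\leq\Big(1+\frac{4t}{(1-t)^2}\Big)\|\Lambda_R-\eta/t\|^2=\Big(\frac{1+t}{1-t}\Big)^2\|\Lambda_R-\eta/t\|^2.
\end{equation}
Take $\Lambda'$ from Lemma \ref{lemma-small} and $\zeta$ from Lemma \ref{lemma-segment}. Then $b:=\|\Lambda_R-\zeta\|\leq\|\rho_\caO\|+r$. By Lemma \ref{lemma-segment}(ii), we can choose $\eta$ with $\|\Lambda_R-\eta/t\|\leq b+r/t$. Writing $s=t/(1-t)$, we obtain
$$
\|\re\nu\|\leq(1+2s)\Big(b+r+\frac rs\Big)=b+3r+\frac rs+2s(b+r).
$$
Minimizing over $s>0$ yields
\begin{equation}\label{final}
\|\re\nu\|\leq b+3r+2\sqrt{2r(b+r)},
\end{equation}
which proves the first assertion.

If $\caO$ is principal, then $\Ann\pi$ is the minimal primitive ideal $\Ann M(\Lambda)$. Since $M(\Lambda-\eta)$ is a subquotient of $M(\Lambda)\otimes F_\eta^*$, every $\eta\in\caX$ is effective. In \eqref{one-weight} we may then take $\eta$ nearest to $t\Lambda_R$, so that $\|\Lambda_R-\eta/t\|\leq r/t$. Thus \eqref{final} holds with $b=0$, and the second assertion follows. \hfill\qed

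\subsection{Numerical values}

Normalize the root systems as in \cite{D}: long roots have squared length $2$, except in $G_2$, where short roots do. The weight lattices of $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ are then $A_2$, $D_4^*$, $E_6^*$, $E_7^*$ and $E_8$. Their covering radii are listed in \cite[Chapter 4]{CS}. Table \ref{table} compares our bound for the principal orbit, rounded up, with the bound of \cite{D} for all infinite-dimensional unitary representations of the split form. Nothing is gained for $G_2$, and the gain increases with the rank.

\begin{table}[ht]
\centering
\caption{Bounds for $\|\re\nu\|$}\label{table}
\begin{tabular}{c|c|c|c|c}
$\frg_0$ & $r$ & principal $\caO$ & \cite{D} & $\|\rho(G)\|$\\
\hline
$G_{2(2)}$ & $\sqrt{2/3}$ & $4.76$ & $\sqrt{51/8}\approx2.52$ & $\sqrt{14}$\\
$F_{4(4)}$ & $\sqrt{1/2}$ & $4.13$ & $\sqrt{39/2}\approx4.42$ & $\sqrt{39}$\\
$E_{6(6)}$ & $\sqrt{2/3}$ & $4.76$ & $\sqrt{42}\approx6.48$ & $\sqrt{78}$\\
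$E_{7(7)}$ & $\sqrt{7/8}$ & $5.46$ & $\sqrt{231/2}\approx10.75$ & $\sqrt{399/2}$\\
$E_{8(8)}$ & $1$ & $5.83$ & $\sqrt{380}\approx19.49$ & $\sqrt{620}$
\end{tabular}
\end{table}

\begin{example}
For $E_{8(8)}$, Theorem \ref{thm-general} improves on $\sqrt{380}$ whenever $\|\rho_\caO\|\leq7$. The self-dual orbit $E_8(a_7)$ has $\|\rho_\caO\|^2=20$. By \eqref{monotone}, we get $\|\re\nu\|<15.7$ for every irreducible unitary representation whose orbit contains $E_8(a_7)$ in its closure. \hfill\qed
\end{example}

\end{document}
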